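\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lcs}{\operatorname{lcs}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Hashing distortion of the Ulam similarity}
\author{Claude}
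\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ulam similarity of two permutations of $n$ letters is the length of their longest common subsequence, divided by $n$. Its LSH distortion is the least factor within which it can be approximated from below by the collision probability of a random hash function. Chierichetti, Giacchini, Kumar and Tani placed this distortion between $\Omega(n^{0.12})$ and $O(n/\sqrt{\log n})$.

We determine it up to logarithmic factors, improving both bounds: it lies between $\Omega(n/\log^4 n)$ and $O(n\log\log n/\log n)$. The lower bound holds for all inner products of unit vectors, and hence also for asymmetric hashing. Both proofs start from the point of view of Reiner, Saliola and Welker, who factor matrices counting common subsequences as $\pi^T\pi$ and analyze them according to the number of letters involved.

The shuffles built for the lower bound also show that approximating the longest common subsequence of two permutations within a factor $\rho$ takes $\Omega(n/\rho)$ bits of communication. This is optimal up to one logarithm.
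\end{abstract}

\maketitle

\section{Introduction}

Can a random hash function make two permutations collide with a probability that reflects the length of their longest common subsequence? The question concerns one explicit matrix, which we write down first.

\subsection{The matrix of longest common subsequences}

Regard an element $\sigma$ of $\symm_n$ as a \emph{deck}, that is, an ordering of the \emph{cards} $[n]=\{1,\ldots,n\}$, and write $\sigma(x)$ for the position of the card $x$. Let $\lcs(\sigma,\tau)$ be the largest size of a set of cards appearing in the same order in $\sigma$ and $\tau$. Then $n-\lcs(\sigma,\tau)$ is the \emph{Ulam distance}, the least number of cards that must be removed and reinserted to turn one deck into the other. The \emph{Ulam similarity} is the matrix
$$
  S(\sigma,\tau):=\frac{\lcs(\sigma,\tau)}{n}.
$$

In locality-sensitive hashing (LSH), as formulated by Charikar \cite{Charikar}, one asks for a random function whose collision probabilities are the entries of a given similarity matrix. Often none exists, and Chierichetti, Kumar, Panconesi and Terolli \cite{CKPT} introduced a measure of the failure. The \emph{LSH distortion} $\Delta_n$ of the Ulam similarity is the least $\Delta$ for which some random function $h$ on $\symm_n$ satisfies
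\begin{equation}\label{eq:distortion}
  \frac{S(\sigma,\tau)}{\Delta}\le \PP\big(h(\sigma)=h(\tau)\big)\le S(\sigma,\tau)
  \qquad\text{for all }\sigma,\tau\in\symm_n.
\end{equation}
Taking $h$ constant with probability $1/n$, and injective otherwise, shows that $\Delta_n\le n$. The problem of determining $\Delta_n$ was taken up by Chierichetti, Giacchini, Kumar and Tani \cite{CGKT}, who proved
$$
  \Delta_n=\Omega(n^{0.12})\qquad\text{and}\qquad \Delta_n=O\big(n/\sqrt{\log n}\big).
$$
This left the exponent of $n$ open. Our main result shows that it equals $1$. Logarithms are natural unless a base is shown.

\begin{Theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all large $n$,
$$
  c\,\frac{n}{\log^4 n}\le\Delta_n\le C\,\frac{n\log\log n}{\log n}.
$$
\end{Theorem}

Thus $\Delta_n=n/(\log n)^{\Theta(1)}$. We do not determine the power of the logarithm; see Problem~\ref{prob:power}.

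\subsection{Using square roots}

Reiner, Saliola and Welker \cite{RSW} studied the matrix $\nu_{(k,1^{n-k})}$ whose $(\sigma,\tau)$-entry counts the common subsequences of length $k$, which they call $k$-noninversions. They factor it as $\pi^T\pi$, where $\pi$ records the order of each $k$-set of cards. They then filter functions of a deck by the number of cards involved, while keeping track of the reversal of the deck, which exchanges noninversions and inversions.

Their interest is in spectra, but the factorization can be read as a statement about hashing. It says that $\nu_{(k,1^{n-k})}/\binom nk$ is the collision matrix for restriction to a random $k$-set. Our hash function is a weighted form of this restriction, in which the cards are chosen at many different distances from a common pivot.

\begin{Theorem}\label{thm:upper}
There is a random function $h$ on $\symm_n$ that satisfies \eqref{eq:distortion} with $\Delta=O(n\log\log n/\log n)$.
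\end{Theorem}

In the other direction, it is well known that every collision matrix has a square root. A hash function matters only through the partition $\mathcal P$ of $\symm_n$ into its fibers. Let $\pi$ have one row for each partition $\mathcal P$ and each block of $\mathcal P$, namely the indicator of that block multiplied by $\sqrt{\PP(\mathcal P)}$. The columns of $\pi$ are unit vectors, and $\pi^T\pi$ is the collision matrix. Our lower bound uses nothing else about hashing.

\begin{Theorem}\label{thm:lower}
Let $u_\sigma,v_\sigma$, for $\sigma\in\symm_n$, be vectors of norm at most $1$ in a Euclidean space, and suppose that
$$
  S(\sigma,\tau)/\Delta\le\langle u_\sigma,v_\tau\rangle\le S(\sigma,\tau)
  \qquad\text{for all }\sigma,\tau\in\symm_n.
$$
Then $\Delta\ge cn/\log^4 n$ for all large $n$, where $c>0$ is an absolute constant.
\end{Theorem}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give Theorem~\ref{thm:main}. Since $u$ and $v$ may differ, the lower bound also covers asymmetric schemes, which apply different functions to the two decks.

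\subsection{A truncation principle}

We will shuffle by giving the cards independent random labels. In that setting, the role of the filtration in \cite{RSW} is played by the following estimate.

\begin{Proposition}[Truncation principle]\label{prop:truncation}
Let $\Omega$ be a finite set, and let $u,v$ map $\Omega^n$ into the unit ball of a Euclidean space. Let $w\mapsto T_w$ be an affine map from a finite-dimensional complex normed space to $\CC^{\Omega\times\Omega}$, with $\|T_w\|_{\op}\le1$ whenever $\|w\|\le\delta$. Then the homogeneous part $\Lambda_r$ of degree $r$ of the polynomial
$$
  \Lambda(w):=|\Omega|^{-n}\sum_{\alpha,\beta\in\Omega^n}
  \langle u(\alpha),v(\beta)\rangle\prod_{x=1}^nT_w(\alpha_x,\beta_x)
$$
satisfies $|\Lambda_r(w)|\le(\|w\|/\delta)^r$ for all $w$.
\end{Proposition}

\begin{proof}
Let $u_i,v_i$ be the coordinates of $u,v$, viewed as column vectors indexed by $\Omega^n$. Then $\Lambda(w)=|\Omega|^{-n}\sum_iu_i^T\,T_w^{\otimes n}\,v_i$, while $\sum_i\|u_i\|_2^2$ and $\sum_i\|v_i\|_2^2$ are at most $|\Omega|^n$. By Cauchy--Schwarz, $|\Lambda(w)|\le\|T_w\|_{\op}^n\le1$ for $\|w\|\le\delta$. For any $w\ne0$, now apply Cauchy's estimate to $z\mapsto\Lambda(zw)$ on the disk $|z|\le\delta/\|w\|$.
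\end{proof}

The part $\Lambda_r$ collects the terms in which exactly $r$ cards use the perturbation $T_w-T_0$. So for small $w$, and up to a polynomially small error, only $O(\log n)$ cards at a time need to be considered.

\subsection{A second application}

Suppose that one party holds $\sigma$ and another holds $\tau$. The shuffles used for Theorem~\ref{thm:lower} also limit how cheaply the two can estimate $\lcs(\sigma,\tau)$.

\begin{Theorem}\label{thm:communication}
There is an absolute constant $\kappa$ such that, for $\kappa<k\le n$, every randomized protocol that distinguishes $\lcs(\sigma,\tau)\le\kappa$ from $\lcs(\sigma,\tau)\ge k$ with error at most $1/3$ exchanges $\Omega(n/k)$ bits.
\end{Theorem}

Hence, for $1\le\rho\le n/(2\kappa)$, approximating $\lcs$ within a factor $\rho$ takes $\Omega(n/\rho)$ bits of communication. A streaming algorithm making a bounded number of passes over the two permutations needs as much memory. The best earlier bound known to us for general $\rho$ is $\Omega(n/\rho^2)$, due to Liben-Nowell, Vee and Zhu \cite{LVZ}. Restricting both decks to $O(n/\rho)$ random cards gives a protocol with $O((n/\rho)\log n)$ bits.

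\subsection{Outline of the paper}

In \S\ref{sec:shuffles} we define a family of random pairs of decks, indexed by weights on the chords of an $n$-gon. When the chords have few different radii, the two decks have only short common subsequences. In \S\ref{sec:few} we use this to bound the low-degree terms of the mean inner product.

In \S\ref{sec:random} we choose chords at random so that the decks have a common subsequence of nearly linear length. The low-degree terms can nevertheless be expressed through those of \S\ref{sec:few}, and this proves Theorem~\ref{thm:lower}.

Theorem~\ref{thm:upper} is proved in \S\ref{sec:upper}, which can be read on its own. Theorem~\ref{thm:communication} is proved in \S\ref{sec:communication}. Throughout, $H:=1+\frac12+\cdots+\frac1n$.

\tableofcontents

\section{Defining the shuffles}\label{sec:shuffles}

\subsection{Labels and reversal}

Given labels $\alpha\in[m]^n$, let $\sigma_\alpha$ be the deck that lists the cards $x$ by increasing $\alpha_x$, with ties broken by increasing $x$. Write $\sigma^{\rev}$ for the deck $\sigma$ read backwards.

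\begin{Definition}
Let $T$ be a doubly stochastic $m\times m$ matrix. Independently for each card $x$, choose a \emph{cell} $(\alpha_x,\beta_x)\in[m]^2$, taking $(a,b)$ with probability $T(a,b)/m$. The random pair $(\sigma_\alpha,\sigma_\beta^{\rev})$ is the \emph{$T$-pair}.
\end{Definition}

Call a set of cells \emph{increasing} if it is the graph of a strictly increasing partial map, and \emph{decreasing} if it is the graph of a strictly decreasing one.

\begin{Lemma}\label{lem:cells}
Let $\alpha,\beta\in[m]^n$.
\begin{enumerate}
\item[(i)] If the occupied cells are covered by $k$ increasing sets, then $\lcs(\sigma_\alpha,\sigma_\beta^{\rev})\le k$.
\item[(ii)] If there is a decreasing set of $k$ occupied cells, then $\lcs(\sigma_\alpha,\sigma_\beta^{\rev})\ge k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Two cards whose cells lie in one increasing set have the same order in $\sigma_\alpha$ and $\sigma_\beta$. This remains true when the cells coincide, by the rule for ties. So a common subsequence of $\sigma_\alpha$ and $\sigma_\beta^{\rev}$ takes at most one card from each increasing set, which is (i). For (ii), take one card from each cell of the decreasing set.
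\end{proof}

\begin{Example}
When $T$ is the identity matrix, the $T$-pair consists of a deck and its reverse, so $\lcs=1$. This matrix is of no use as $T_0$ in Proposition~\ref{prop:truncation}, because arbitrarily small perturbations with zero row and column sums can raise its norm above $1$. We need a matrix whose support is almost as simple, but which has a spectral gap.
\end{Example}

\subsection{Review of monotone expanders}

\begin{Theorem}[Bourgain and Yehudayoff \cite{BY}]\label{thm:BY}
There are constants $D\ge1$ and $0<\epsilon\le1$ such that, for every large $m$, there exist strictly increasing partial maps $\psi_1,\ldots,\psi_D$ from $[m]$ to $[m]$ with
$$
  |\psi_1(X)\cup\cdots\cup\psi_D(X)|\ge(1+\epsilon)|X|
  \qquad\text{whenever }X\subseteq[m],\ |X|\le m/2.
$$
\end{Theorem}

We use it in the following form, where $\one$ is the all-ones vector.

\begin{Corollary}\label{cor:Q}
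There are constants $\kappa\ge1$ and $0<\delta<1/2$ such that, for every large $m$, some symmetric doubly stochastic $m\times m$ matrix $Q$ has these properties.
\begin{enumerate}
\item[(i)] Its support is covered by $\kappa$ increasing sets.
\item[(ii)] Its diagonal entries are at least $1/2$.
\item[(iii)] Its restriction to $\one^\perp$ has norm at most $1-2\delta$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Form the simple graph on $[m]$ joining $a$ to $\psi_i(a)$ whenever the latter is defined and differs from $a$. Its degrees are at most $2D$, and at least $\epsilon|X|$ edges leave each set $X$ with $|X|\le m/2$. By Cheeger's inequality (see \cite{Mohar}), the eigenvalues of its Laplacian $L$ on $\one^\perp$ are at least $\epsilon^2/(4D)$. They are at most $4D$. Take $Q=I-L/(4D)$ and $\delta=\epsilon^2/(32D^2)$. The support of $Q$ is covered by the diagonal and the graphs of the maps $\psi_i$ and $\psi_i^{-1}$, so $\kappa=2D+1$ will do.
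\end{proof}

\subsection{Adding chords}\label{subsec:chords}

From here to the end of \S\ref{sec:random}, let $n$ be large and take $m=n$ in Corollary~\ref{cor:Q}. Identify the label set $[n]$ with $\ZZ/n\ZZ$ for purposes of arithmetic, and put $M:=\lfloor n/8\rfloor$.

A \emph{chord} is a pair $(\ell,y)\in[M]\times\ZZ/n\ZZ$. It has \emph{radius} $\ell$, \emph{center} $y$, and \emph{endpoints} $y-\ell$ and $y+\ell$. A \emph{weight} $w$ is a complex function on the chords. Its norm and its Laplacian are
$$
  \|w\|:=\max_{a}\sum_{(\ell,y):\ a=y\pm\ell}|w(\ell,y)|,
  \qquad
  L_w:=\sum_{(\ell,y)}w(\ell,y)\,(e_{y-\ell}-e_{y+\ell})(e_{y-\ell}-e_{y+\ell})^T,
$$
where the $e_a$ are the standard basis vectors. Set $T_w:=Q-L_w$.

\begin{Proposition}\label{prop:Tw}
If $\|w\|\le\delta$, then $\|T_w\|_{\op}\le1$. If in addition $w\ge0$, then $T_w$ is doubly stochastic. If moreover $w$ is supported on at most $k$ radii, then the $T_w$-pair always has $\lcs\le\kappa+4k$.
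\end{Proposition}

\begin{proof}
The absolute row and column sums of $L_w$ are at most $2\|w\|$, so $\|L_w\|_{\op}\le2\delta$. The row and column sums of $L_w$ vanish, so $T_w$ fixes $\one$ and preserves $\one^\perp$. On $\one^\perp$ its norm is at most $(1-2\delta)+2\delta=1$.

For $w\ge0$, subtracting $L_w$ lowers only diagonal entries, each by at most $\delta<1/2$. Thus $T_w$ is nonnegative. The chords of radius $\ell$ contribute only the cells $(a,a\pm2\ell)$, with addition modulo $n$, and these are covered by four increasing sets. Apply Lemma~\ref{lem:cells}(i).
\end{proof}

Now fix vectors as in Theorem~\ref{thm:lower}. Apply Proposition~\ref{prop:truncation} with $\Omega=[n]$, $u(\alpha)=u_{\sigma_\alpha}$ and $v(\beta)=v_{\sigma_\beta^{\rev}}$, and put
$$
  F:=n\Lambda,\qquad F_r:=n\Lambda_r,\qquad
  d:=\lceil4\log_2n\rceil,\qquad P:=F_0+F_1+\cdots+F_d.
$$
When $w\ge0$ and $\|w\|\le\delta$, the number $F(w)$ is the mean of $n\langle u_\sigma,v_\tau\rangle$ over the $T_w$-pair $(\sigma,\tau)$. Writing $\EE_w$ for this mean, we get
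\begin{equation}\label{eq:sandwich}
  \frac1\Delta\,\EE_w\lcs(\sigma,\tau)\le F(w)\le\EE_w\lcs(\sigma,\tau).
\end{equation}
For arbitrary $w$, summing the bounds $|F_r(w)|\le n(\|w\|/\delta)^r$ gives
\begin{align}
  |F(w)-P(w)|&\le n2^{-d}\le1 &&\text{if }\|w\|\le\delta/2,\label{eq:small}\\
  |P(w)|&\le2n\,(2\|w\|/\delta)^d &&\text{if }\|w\|>\delta/2.\label{eq:large}
\end{align}

\section{The case where the chords have few radii}\label{sec:few}

The truncation principle bounds $F_r$ with a factor $n$ in front. On weights with few radii, this factor can be traded for a power of $\log n$.

Call a weight \emph{simple} if it is supported on one radius and all its values have modulus at most $1$. A simple weight has norm at most $2$. Let $B_r$ be the symmetric complex $r$-linear form with $B_r(w,\ldots,w)=F_r(w)$, and set $C_1:=384e/\delta$.

\begin{Proposition}\label{prop:simple}
One has $0\le F_0\le\kappa$. For $1\le r\le d$ and simple weights $w_1,\ldots,w_r$,
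$$
  r!\,|B_r(w_1,\ldots,w_r)|\le\kappa\,(C_1d^2)^r.
$$
\end{Proposition}

\begin{proof}
Since $F_0=F(0)$, the first assertion follows from \eqref{eq:sandwich} and Proposition~\ref{prop:Tw}.

For the second, suppose at first that every $w_i$ is nonnegative. For $I\subseteq[r]$ let $w_I:=\sum_{i\in I}w_i$, and consider the polynomial $q(t):=P(tw_I)$, of degree at most $d$. For $0\le t\le\delta/(4r)$, the weight $tw_I$ is nonnegative, has norm at most $\delta/2$, and uses at most $r$ radii. Proposition~\ref{prop:Tw}, \eqref{eq:sandwich} and \eqref{eq:small} therefore give
$$
  |q(t)|\le\kappa+4r+1\le\kappa\,6^r\qquad\text{for }0\le t\le\delta/(4r).
$$
Markov's inequality for polynomials (see \cite{Cheney}) says that, on an interval of length $a$, a polynomial of degree at most $d$ satisfies $\max|q'|\le(2d^2/a)\max|q|$. Applying it $r$ times, and using $r^r\le e^rr!$, yields
$$
  |F_r(w_I)|=\frac{|q^{(r)}(0)|}{r!}
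  \le\frac{\kappa\,6^r}{r!}\Big(\frac{8rd^2}{\delta}\Big)^r
  \le\kappa\Big(\frac{48e\,d^2}{\delta}\Big)^r.
$$
The polarization identity
$$
  r!\,B_r(w_1,\ldots,w_r)=\sum_{I\subseteq[r]}(-1)^{r-|I|}F_r(w_I)
$$
now gives $r!\,|B_r(w_1,\ldots,w_r)|\le\kappa(96e\,d^2/\delta)^r$.

A general simple weight is a combination of four nonnegative simple weights, with coefficients $\pm1$ and $\pm\sqrt{-1}$. Expanding each argument costs a further factor $4^r$.
\end{proof}

\begin{Remark}
Approximating an averaged inner product by a polynomial of low degree is the method of Razborov \cite{Razborov} in quantum communication complexity. Markov's inequality is used to control the coefficients of an expansion, in a different setting, by Chen, Garza-Vargas, Tropp and van Handel \cite{CGTvH}.
\end{Remark}

\section{A random family of chords}\label{sec:random}

We now take one chord of every radius, and let the centers follow a random walk. The walk has to move slowly enough that many of the chords are nested. It also has to return to a given point only rarely. A truncated Cauchy distribution for the steps meets both requirements.

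\subsection{The walk of the centers}

Let $\xi_1,\ldots,\xi_M$ be independent copies of the integer random variable $\xi$ with
$$
  \PP(\xi=k)=\frac1{4Hk^2}\qquad\text{for }1\le|k|\le n,
$$
and with its remaining mass at $0$. Then $\PP(\xi\ne0)\le\EE|\xi|=1/2$. Let $Y_0$ be uniform on $[n]$ and independent of the steps, and put $Y_\ell:=Y_0+\xi_1+\cdots+\xi_\ell$.

\begin{Definition}
The random weight $A$ is $\sum_{\ell=1}^M\chi_{\ell,Y_\ell}$, where $\chi_{\ell,y}$ is the indicator of the chord of radius $\ell$ and center $y$ modulo $n$.
\end{Definition}

Let $p_t(y)$ be the probability that $t$ steps sum to $y$ modulo $n$. With $\zeta:=\exp(2\pi\sqrt{-1}/n)$ and $\varphi_j:=\EE\cos(2\pi j\xi/n)$, Fourier inversion gives
\begin{equation}\label{eq:fourier}
  p_t(y)=\frac1n\sum_{j\in\ZZ/n\ZZ}\varphi_j^t\,\zeta^{jy}.
\end{equation}
Put $\Gamma:=\sum_{t=0}^Mp_t(0)$.

\begin{Lemma}\label{lem:green}
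Every $\varphi_j$ is nonnegative, $p_t(y)\le p_t(0)$ for all $t$ and $y$, and $1\le\Gamma\le1+2H^2$.
\end{Lemma}

\begin{proof}
The first assertion holds because $\PP(\xi=0)\ge1/2$, and the second then follows from \eqref{eq:fourier}. Also $\Gamma\ge p_0(0)=1$.

Let $1\le j\le n/2$ and $\theta=2\pi j/n$. There are at least $\pi/(2\theta)$ positive integers $k\le\pi/\theta$. All of them are at most $n$, and each has $1-\cos k\theta\ge2k^2\theta^2/\pi^2$. Hence
$$
  1-\varphi_{\pm j}=\frac1{2H}\sum_{k=1}^n\frac{1-\cos k\theta}{k^2}
  \ge\frac{\theta}{2\pi H}=\frac{j}{nH}.
$$
Summing geometric series in \eqref{eq:fourier} gives
$$
  \Gamma\le\frac{M+1}n+\frac2n\sum_{1\le j\le n/2}\frac{nH}{j}\le1+2H^2.\qedhere
$$
\end{proof}

\subsection{Nested chords}

Let $N\le M$ be the largest size of a decreasing set among the cells $(Y_\ell-\ell,\,Y_\ell+\ell)$ for $\ell\in[M]$, with coordinates reduced modulo $n$ into $[n]$.

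\begin{Proposition}\label{prop:nested}
One has $\EE N\ge M/4$.
\end{Proposition}

\begin{proof}
Let $Z_\ell:=\ell-|\xi_1|-\cdots-|\xi_\ell|$, so that $Z_0=0$. Call $\ell\in[M]$ a \emph{record} if $Z_\ell>Z_k$ for all $0\le k<\ell$. The integer sequence $Z$ rises by at most $1$ at each step, so there are at least $Z_M$ records. Note that $\EE Z_M=M/2$.

If $\ell$ is a record and $0\le k<\ell$, then $|Y_\ell-Y_k|<\ell-k$. Equivalently, as integers,
$$
  Y_\ell-\ell<Y_k-k\qquad\text{and}\qquad Y_\ell+\ell>Y_k+k.
$$
The case $k=0$ also shows that $Y_\ell\pm\ell$ lie within distance $2M$ of $Y_0$. So if $2M<Y_0\le n-2M$, the cells of the records need no reduction modulo $n$, and they form a decreasing set. This condition on $Y_0$ has probability at least $1/2$ and is independent of the steps.
\end{proof}

\subsection{Moments}

The weight $A$ uses all $M$ radii, so Proposition~\ref{prop:simple} does not apply to it. However, the mean of $A^{\otimes r}$ is a combination of tensor products of simple weights, and the coefficients have a small sum.

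\begin{Proposition}\label{prop:moments}
For $1\le r\le d$ one has $|\EE F_r(A)|\le\kappa(C_1\Gamma d^2)^r$. Furthermore, $\EE\|A\|^d\le2n(2d\Gamma)^d$.
\end{Proposition}

\begin{proof}
Fix $1\le\ell_1\le\cdots\le\ell_r\le M$, and put $t_i:=\ell_{i+1}-\ell_i$ and
$$
  \gamma(\ell_1,\ldots,\ell_r):=\frac1n\prod_{i=1}^{r-1}p_{t_i}(0).
$$
Summing over $\ell_1$ and the $t_i$ shows that
\begin{equation}\label{eq:gamma}
  \sum_{\ell_1\le\cdots\le\ell_r}\gamma(\ell_1,\ldots,\ell_r)\le\frac Mn\,\Gamma^{r-1}\le\Gamma^r.
\end{equation}
The center $Y_{\ell_1}$ is uniform modulo $n$ and independent of the later steps. By \eqref{eq:fourier}, the probability that $Y_{\ell_i}\equiv y_i$ for all $i$ is
\begin{equation}\label{eq:joint}
  \frac1n\prod_{i=1}^{r-1}p_{t_i}(y_{i+1}-y_i)
  =\sum_{j_1,\ldots,j_{r-1}}\Big(\frac1n\prod_{i=1}^{r-1}\frac{\varphi_{j_i}^{t_i}}n\Big)
  \prod_{i=1}^r\zeta^{(j_{i-1}-j_i)y_i},
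\end{equation}
where $j_0=j_r=0$. The coefficients in parentheses are nonnegative by Lemma~\ref{lem:green}, and their sum is $\gamma(\ell_1,\ldots,\ell_r)$.

The weights $w_{\ell,j}:=\sum_y\zeta^{jy}\chi_{\ell,y}$ are simple. Multilinearity and \eqref{eq:joint} give
$$
  \EE B_r(\chi_{\ell_1,Y_{\ell_1}},\ldots,\chi_{\ell_r,Y_{\ell_r}})
  =\sum_{j_1,\ldots,j_{r-1}}\Big(\frac1n\prod_{i=1}^{r-1}\frac{\varphi_{j_i}^{t_i}}n\Big)
  B_r(w_{\ell_1,j_0-j_1},\ldots,w_{\ell_r,j_{r-1}-j_r}).
$$
By Proposition~\ref{prop:simple}, this has modulus at most $\gamma(\ell_1,\ldots,\ell_r)\,\kappa(C_1d^2)^r/r!$. Now expand $F_r(A)=B_r(A,\ldots,A)$. The form $B_r$ is symmetric, and each weakly increasing tuple of radii has at most $r!$ rearrangements. So \eqref{eq:gamma} gives the first assertion.

For the second, let $N_a^{\pm}$ be the number of $\ell\in[M]$ with $Y_\ell\pm\ell\equiv a$. Then $\|A\|$ is at most twice the largest of these $2n$ numbers. By Lemma~\ref{lem:green}, the left side of \eqref{eq:joint} never exceeds $\gamma(\ell_1,\ldots,\ell_r)$. Expanding the $d$th power and using \eqref{eq:gamma} with $r=d$ gives $\EE(N_a^\pm)^d\le d!\,\Gamma^d$. Therefore $\EE\|A\|^d\le2^d\cdot2n\cdot(d\Gamma)^d$.
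\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We must show that the vectors fixed in \S\ref{subsec:chords} force $\Delta\ge cn/\log^4n$.

\begin{proof}
Put
$$
  \eta:=\frac1{2C_1\Gamma d^2}.
$$
By Lemma~\ref{lem:green}, $\eta=\Omega(1/\log^4n)$. Let $\mathcal G$ be the event that $\|\eta A\|\le\delta/2$. We estimate $\EE[F(\eta A)1_{\mathcal G}]$ from both sides.

\medskip\noindent{\sf Step 1: the upper estimate.}
Propositions~\ref{prop:simple} and~\ref{prop:moments} give
$$
  \EE P(\eta A)\le\kappa\sum_{r=0}^d(\eta C_1\Gamma d^2)^r\le2\kappa.
$$
Let $X:=(2\eta\|A\|/\delta)^d$. Since $4\eta d\Gamma/\delta=2/(C_1\delta d)\le1/2$, Proposition~\ref{prop:moments} also gives $\EE X\le2n2^{-d}\le2n^{-3}$. Outside $\mathcal G$ we have $X>1$, and $|P(\eta A)|\le2nX$ by \eqref{eq:large}. Hence $\mathcal G$ fails with probability at most $2n^{-3}$, and \eqref{eq:small} yields
$$
  \EE[F(\eta A)1_{\mathcal G}]\le\EE P(\eta A)+2n\,\EE X+1\le2\kappa+2.
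$$

\medskip\noindent{\sf Step 2: the lower estimate.}
Fix an outcome of the walk in $\mathcal G$, so that $T_{\eta A}$ is doubly stochastic. Its entry in each cell $(Y_\ell-\ell,Y_\ell+\ell)$ is at least $\eta$. In the $T_{\eta A}$-pair, each such cell is therefore occupied with probability at least $1-(1-\eta/n)^n\ge\eta/2$. Lemma~\ref{lem:cells}(ii) and \eqref{eq:sandwich} give $F(\eta A)\ge\eta N/(2\Delta)$. By Proposition~\ref{prop:nested}, for large $n$,
$$
  \EE[F(\eta A)1_{\mathcal G}]\ge\frac\eta{2\Delta}\Big(\frac M4-\frac{2M}{n^3}\Big)
  \ge\frac{\eta n}{80\Delta}.
$$

\medskip
Comparing the two steps gives $\Delta\ge\eta n/(160(\kappa+1))$, as required.
\end{proof}

\section{A weighted noninversion statistic}\label{sec:upper}

Our aim in this section is Theorem~\ref{thm:upper}. Restriction to a uniformly random set of cards sees only the coarse arrangement of a deck.

\begin{Example}
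Cut $\sigma$ into $b$ equal blocks, and let $\tau$ be obtained by reversing each block in place. Then $\lcs(\sigma,\tau)=b$. Yet a random $k$-set has the same order in both decks with probability at least $1-\binom k2/b$, however large $n$ is.
\end{Example}

We therefore weight a noninversion by the reciprocal of its length. Such weights were used by Charikar and Krauthgamer \cite{CK} to embed the Ulam distance in $\ell_1$.

\begin{Definition}
Fix decks $\sigma$ and $\tau$, and write $x\prec y$ if the card $x$ precedes the card $y$ in both. Put
$$
  \omega(x):=\sum_{y:\ x\prec y}\frac1{\max\big(\sigma(y)-\sigma(x),\ \tau(y)-\tau(x)\big)}.
$$
\end{Definition}

\subsection{Comparison with the longest common subsequence}

Set $c_0:=(\log2)/96$.

\begin{Proposition}\label{prop:exponential}
For all decks $\sigma,\tau$,
$$
  \frac1n\sum_{x=1}^ne^{c_0\omega(x)}\le\lcs(\sigma,\tau).
$$
\end{Proposition}

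\begin{proof}
Place the card $x$ at the point $(\sigma(x),\tau(x))$ of $\ZZ^2$, and let $J:=\lceil\log_2n\rceil$. Fix $a\in\ZZ$, and take nested grids of levels $j=0,1,\ldots,J+1$ whose boxes have width $2^{j+\max(-a,0)}$ and height $2^{j+\max(a,0)}$. For a box $R$, let $|R|$ be the number of cards in it, and let $\lambda(R)$ be the largest size of a $\prec$-chain among them. A box of level $j$ has a side of length $2^j$, so it holds at most $2^j$ cards.

Each box of level $j+1$ splits into four boxes of level $j$. If $x$ lies in the southwest one and $R$ is the northeast one, put $s_j(x):=2^{-j}|R|$. Otherwise put $s_j(x):=0$. We claim that every box $R$ of level $j$ satisfies
\begin{equation}\label{eq:boxes}
  \sum_{x\in R}\ \prod_{i<j}(1+s_i(x))\le|R|\,\lambda(R).
\end{equation}
This is clear for $j=0$. Let $R$ have level $j+1$, with southwest part $R_1$, northeast part $R_2$, and other parts $R_3,R_4$. By induction, the left side of \eqref{eq:boxes} for $R$ is at most
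$$
  \sum_{i=1}^4|R_i|\lambda(R_i)+2^{-j}|R_1||R_2|\lambda(R_1)
  \le\sum_{i\ne2}|R_i|\lambda(R_i)+|R_2|\big(\lambda(R_1)+\lambda(R_2)\big).
$$
Chains in $R_1$ and $R_2$ can be concatenated, so $\lambda(R_1)+\lambda(R_2)\le\lambda(R)$. This proves the claim.

Put $s(x):=\sum_{j=0}^Js_j(x)$. Since $2^t\le1+t$ on $[0,1]$, summing \eqref{eq:boxes} over the boxes of level $J+1$ gives
\begin{equation}\label{eq:grid}
  \sum_x2^{s(x)}\le n\lcs(\sigma,\tau).
\end{equation}

Now choose $a$ with probability $2^{-|a|}/3$, and translate the grids by a uniformly random integer vector modulo the sides of the largest boxes. Let $x\prec y$ have coordinate differences $d_1,d_2$, and define integers $j_1,j_2\ge0$ by $2^{j_i-1}<d_i\le2^{j_i}$. Suppose that $a=j_2-j_1$, and let $j=\min(j_1,j_2)$. Then $y$ is counted in $s_j(x)$ with probability
$$
  \frac{d_1}{2^{j_1+1}}\cdot\frac{d_2}{2^{j_2+1}}\ge\frac1{16}.
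$$
The contribution of $y$ to $\EE s(x)$ is thus at least
$$
  \frac{2^{-|j_2-j_1|}}3\cdot\frac{2^{-j}}{16}
  =\frac{2^{-\max(j_1,j_2)}}{48}\ge\frac1{96\max(d_1,d_2)}.
$$
Hence $\EE s(x)\ge\omega(x)/96$. Average \eqref{eq:grid} and apply Jensen's inequality.
\end{proof}

Conversely, $\omega$ is large along any long common subsequence.

\begin{Proposition}\label{prop:chain}
If $x_1\prec\cdots\prec x_\ell$, then
$$
  \frac1\ell\sum_{i=1}^\ell\omega(x_i)\ge\frac{\ell}{8n}\log\frac\ell2.
$$
\end{Proposition}

\begin{proof}
Fix $1\le k\le\ell/2$. The differences $\sigma(x_{i+k})-\sigma(x_i)$, for $1\le i\le\ell-k$, sum to at most $kn$, and the same holds for $\tau$. By Cauchy--Schwarz, the pairs $(x_i,x_{i+k})$ contribute at least $(\ell-k)^2/(2kn)\ge\ell^2/(8kn)$ to $\sum_i\omega(x_i)$. Sum over $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

It remains to realize the exponential mean of $\omega$ as a collision probability. The basic step is Broder's min-hash \cite{Broder}.

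\begin{proof}
Fix a pivot card $x$. To each deck $\sigma$ attach the set
$$
  U_\sigma:=\Big\{(y,t)\in[n]\times(0,1]:\ \sigma(y)>\sigma(x),\ t\le\frac1{\sigma(y)-\sigma(x)}\Big\},
$$
which has total length at most $H$. Enlarge it to total length exactly $H$ by adjoining an interval used for no other deck. For $\sigma\ne\tau$, the intersection $U_\sigma\cap U_\tau$ has length $\omega(x)\le H$.

Draw a sequence of independent uniform points from the union of all these sets, and let $g(\sigma)$ be the index of the first point lying in $U_\sigma$. Two decks collide exactly when the first point in $U_\sigma\cup U_\tau$ lies in both sets. So for $\sigma\ne\tau$,
$$
  \frac{\omega(x)}{2H}\le\PP\big(g(\sigma)=g(\tau)\big)
  =\frac{\omega(x)}{2H-\omega(x)}\le\frac{\omega(x)}H.
$$

Define $h$ as follows. Choose the pivot $x$ uniformly. For each $k\ge0$, with probability $(c_0H)^k/(n\,k!)$, let $h$ be a $k$-tuple of independent copies of $g$ with this pivot. These probabilities sum to $e^{c_0H}/n$, which is at most $1$ for $n\ge2$. With the remaining probability, let $h$ be injective. For $\sigma\ne\tau$, the collision probability $p$ then satisfies
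$$
  \frac1{n^2}\sum_xe^{c_0\omega(x)/2}\le p\le\frac1{n^2}\sum_xe^{c_0\omega(x)}.
$$
Proposition~\ref{prop:exponential} gives $p\le S(\sigma,\tau)$.

Let $\ell=\lcs(\sigma,\tau)$. The sum on the left is at least $n$. By Proposition~\ref{prop:chain} and Jensen's inequality, it is also at least $\ell\exp\big(\frac{c_0\ell}{16n}\log\frac\ell2\big)$. Hence
$$
  \frac{S(\sigma,\tau)}p\le
  \min\Big\{\ell,\ n\exp\Big(-\frac{c_0\ell}{16n}\log\frac\ell2\Big)\Big\}.
$$
Put $\ell_0:=(32/c_0)\,n\log\log n/\log n$. If $\ell\le\ell_0$, the minimum is at most $\ell_0$. If $\ell>\ell_0$ and $n$ is large, then $\log(\ell/2)\ge\frac12\log n$, and the minimum is at most $n/\log n\le\ell_0$. Finally, for $\sigma=\tau$, both $S$ and the collision probability equal $1$. Thus \eqref{eq:distortion} holds with $\Delta=\ell_0$.
\end{proof}

The two halves of Theorem~\ref{thm:main} leave the following question.

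\begin{Problem}\label{prob:power}
Is there an exponent $a$ with $\Delta_n=n/(\log n)^{a+o(1)}$? Such an exponent must lie in $[1,4]$. Does it change when collision probabilities are replaced by arbitrary inner products of unit vectors?
\end{Problem}

\section{The communication problem}\label{sec:communication}

The proof of Theorem~\ref{thm:communication} uses the information method of Bar-Yossef, Jayram, Kumar and Sivakumar \cite{BJKS}. Combining that method with a Poincar\'e-type inequality is an idea of Andoni, Jayram and P\u{a}tra\c{s}cu \cite{AJP}. The new ingredient is the $Q$-pair, which has both bounded $\lcs$ and a spectral gap.

\subsection{Review of transcripts}

Count the public coins of a protocol as part of its transcript $\Pi$. Let $\psi(\alpha,\beta)$ be the unit vector whose entries are the square roots of the probabilities of the transcripts on input $(\alpha,\beta)$. The probability of a transcript is a function of $\alpha$ times a function of $\beta$. The inequality of arithmetic and geometric means then gives the \emph{Pythagorean lemma} of \cite{BJKS}:
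\begin{equation}\label{eq:pythagoras}
  \|\psi(\alpha,\beta)-\psi(\alpha',\beta)\|^2+\|\psi(\alpha,\beta')-\psi(\alpha',\beta')\|^2
  \le2\,\|\psi(\alpha,\beta)-\psi(\alpha',\beta')\|^2.
\end{equation}
We also need two standard facts about probability distributions $p$ and $q$. Their total variation distance is at most $\|\sqrt p-\sqrt q\|$, and their relative entropy is at least $\|\sqrt p-\sqrt q\|^2$.

\subsection{Proof of Theorem~\ref{thm:communication}}

\begin{proof}
Take $\kappa,\delta,Q$ from Corollary~\ref{cor:Q}, with $m\ge k^2$ large. Let $\mu$ be the law of the labels $(\alpha,\beta)\in[m]^k\times[m]^k$ in the $Q$-pair on $k$ cards. Both of its marginals are uniform.

Divide the cards into $N=\lfloor n/k\rfloor$ groups of size $k$ and a remainder. Given labels $(\alpha^j,\beta^j)$ for each group, the first party lists $\sigma_{\alpha^1},\ldots,\sigma_{\alpha^N}$, followed by the remainder in increasing order. The second party does the same with the $\beta^j$, and then reverses the whole deck. The $\lcs$ of the two decks is $\max_j\lcs(\sigma_{\alpha^j},\sigma_{\beta^j}^{\rev})$.

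Suppose that a protocol exchanges at most $b$ bits. Draw the pairs $(\alpha^j,\beta^j)$ independently from $\mu$. Let $W_j$ consist of a fair coin together with $\alpha^j$ or $\beta^j$, according to the coin, and put $W=(W_1,\ldots,W_N)$. The pairs remain independent given $W$, so their mutual informations with the transcript satisfy
$$
  \sum_{j=1}^N I(\Pi;\alpha^j,\beta^j\mid W)
  \le I(\Pi;\alpha^1,\beta^1,\ldots,\alpha^N,\beta^N\mid W)\le b.
$$
We may therefore fix $j$, and the values of $W_i$ for $i\ne j$, in such a way that $(\alpha,\beta):=(\alpha^j,\beta^j)$ satisfies
\begin{equation}\label{eq:information}
  I(\Pi;\beta\mid\alpha)+I(\Pi;\alpha\mid\beta)\le\varepsilon:=2b/N.
\end{equation}
With these values fixed, the parties can sample the labels of the other groups privately. Those groups always have $\lcs\le\kappa$, by Lemma~\ref{lem:cells}(i). We obtain a protocol on inputs $(\alpha,\beta)$ that distinguishes $\lcs(\sigma_\alpha,\sigma_\beta^{\rev})\le\kappa$ from $\lcs(\sigma_\alpha,\sigma_\beta^{\rev})=k$. Let $\psi$ refer to this protocol.

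Let $f(\alpha)$ and $g(\beta)$ be the square roots of the laws of $\Pi$ given $\alpha$ and given $\beta$, under $\mu$. By \eqref{eq:information},
$$
  \EE_\mu\|\psi-f\|^2+\EE_\mu\|\psi-g\|^2\le\varepsilon.
$$
The matrix $Q^{\otimes k}$ has norm at most $1-2\delta$ on functions of mean zero. Writing $\Var f=\EE\|f-\EE f\|^2$, we find
$$
  2\varepsilon\ge\EE_\mu\|f-g\|^2
  \ge\Var f+\Var g-2(1-2\delta)\sqrt{\Var f\,\Var g}\ge2\delta\Var f.
$$
It follows that $\EE_\mu\|\psi-\EE f\|^2\le2\varepsilon+2\varepsilon/\delta\le4\varepsilon/\delta$.

Since the marginals of $\mu$ are uniform, we can couple two samples $(\alpha,\beta)$ and $(\alpha',\beta')$ of $\mu$ so that $\alpha'_x=m+1-\beta_x$ for every card $x$. With probability at least $1/2$ the entries of $\beta$ are distinct, and then $\sigma_{\alpha'}=\sigma_\beta^{\rev}$. In that case the protocol distinguishes $(\alpha',\beta)$ from $(\alpha,\beta)$, so the two transcripts have total variation distance at least $1/3$. Using \eqref{eq:pythagoras},
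$$
  \frac1{18}\le\EE\|\psi(\alpha,\beta)-\psi(\alpha',\beta)\|^2
  \le2\,\EE\|\psi(\alpha,\beta)-\psi(\alpha',\beta')\|^2
  \le\frac{32\varepsilon}\delta.
$$
Thus $b\ge\delta N/1152=\Omega(n/k)$.
\end{proof}

\end{document}
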